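\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\si}{\sigma}
\newcommand{\vh}{\varphi}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of Sobolev lifting over invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E45, 26A16, 46E35, 14L24}

\begin{document}

\begin{abstract}
Let $\si$ be a system of homogeneous basic invariants, of maximal degree $d$,
for a complex representation of a finite group. Parusi\'nski and Rainer showed
that the continuous lifts over $\si$ of a $C^{d-1,1}$-curve lie in $W^{1,p}$
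for $1\le p<d/(d-1)$, with uniform bounds. We give a short self-contained
proof. A bisection cuts the lift into pieces which, after multiplication by
constants, satisfy the original hypothesis and stay away from the origin, so
that the theorem can serve as its own induction hypothesis. With one more
argument the method also gives the weak-type bound at $p=d/(d-1)$ that these
authors asked for.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The lifting problem}

A continuous solution of $z^d=a(t)$ can be much less regular than $a$. For
$a(t)=t$ its derivative is $p$-integrable near $0$ only if
\[
 p<d':=d/(d-1).
\]
Parusi\'nski and Rainer proved that nothing worse happens for the roots of a
monic polynomial of degree $d$ with $C^{d-1,1}$ coefficients \cite{PR18}, and
they extended this from symmetric groups to all finite groups \cite{PR21}. The
purpose of this paper is to give a short proof of the general result.

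Throughout, a finite group $G$ acts linearly on a finite-dimensional complex
vector space $V$ with an invariant Hermitian norm $|\cdot|$. We fix homogeneous
generators $\si_1,\dots,\si_n$ of $\C[V]^G$, of degrees $d_1,\dots,d_n\ge1$;
the system need not be minimal. The nonempty fibers of
$\si=(\si_1,\dots,\si_n)\colon V\to\C^n$ are the $G$-orbits. A \emph{lift} of a
map $f$ with values in $\si(V)$ is a map $\ol f$ into $V$ with
$\si\circ\ol f=f$. When a constant is said to depend on the representation,
this includes $\si$ and the norm. We put $1':=\infty$.

\subsection{The main results}

\begin{theorem}[{\cite[Theorem 1.1 and Remark 1.2(a)]{PR21}}]\label{main}
Let $d=\max_j d_j$, let $I\subseteq\R$ be a bounded open interval, and let
$a\in C^{d-1,1}(\ol I,\C^n)$ satisfy $a(I)\subseteq\si(V)$. Let
$\ol a\colon I\to V$ be any continuous lift of $a$. Then $\ol a$ is absolutely
continuous, and for $1\le p<d'$ we have $\ol a\in W^{1,p}(I,V)$ and
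\begin{equation}\label{eq:main}
 \|\ol a'\|_{L^p(I)}\le C\max\big\{|I|^{1/p},|I|^{-1+1/p}\big\}
 \max_{1\le j\le n}\|a_j\|_{C^{d-1,1}(\ol I)}^{1/d_j},
\end{equation}
where $C$ depends only on the representation and on $p$.
\end{theorem}

The version for several variables follows by restriction to lines.

\begin{theorem}[{\cite[Theorem 1.4]{PR21}}]\label{main2}
Let $d=\max_jd_j$, let $\Omega\subseteq\R^m$ be a bounded open box, and let
$f\in C^{d-1,1}(\ol\Omega,\C^n)$ satisfy $f(\Omega)\subseteq\si(V)$. If $\ol f$
is a continuous lift of $f$ on an open set $U\subseteq\Omega$ and $1\le p<d'$,
then $\ol f\in W^{1,p}(U,V)$ and
\[
 \|\nabla\ol f\|_{L^p(U)}\le C\max_{1\le j\le n}
 \|f_j\|_{C^{d-1,1}(\ol\Omega)}^{1/d_j},
\]
where $C$ depends only on the representation, $\Omega$, $m$, and $p$.
\end{theorem}

The proof of Theorem~\ref{main} is complete at the end of
Section~\ref{sec:proof}. The last section is a supplement, not needed for the
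two theorems above, in which the method is pushed to the critical exponent.

\begin{theorem}\label{weak}
In the setting of Theorem~\ref{main}, let $d\ge2$ and
$A=\max_j\|a_j\|_{C^{d-1,1}(\ol I)}^{1/d_j}$. Then
\begin{align}
 \sup_{\rho>0}\rho\,\big|\{t\in I:|\ol a'(t)|>\rho\}\big|^{1/d'}
 &\le C\max\{1,|I|^{1/d'}\}\,A,\label{eq:weak}\\
 \|\ol a'\|_{L^p(I)}&\le C(d'-p)^{-1/p}\max\{1,|I|^{1/p}\}\,A
 \qquad(1\le p<d'),\label{eq:rate}
\end{align}
where $C$ depends only on the representation.
\end{theorem}

This answers \cite[Question 1.3]{PR21} and, for symmetric groups,
\cite[Open Problem 2]{PR18}. It also shows that the factor
$\max\{1,|I|^{1/p}\}$, obtained in \cite[Remark 1.2(b)--(d)]{PR21} under extra
assumptions, is always sufficient.

\subsection{Earlier work}

Absolute continuity of the roots of polynomials with sufficiently smooth
coefficients was first proved in \cite{PR16}, by resolution of singularities;
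see also \cite{COP}. As far as we know, the only argument giving the sharp
result is that of \cite{PR18}, which was adapted to finite groups in
\cite{PR21} and also underlies the later papers \cite{PR24,PR26}.

We keep its general plan: remove the fixed vectors, pass to isotropy groups,
and induct on $|G|$. We also take from it the idea of working on intervals
whose length plus the variation of the radicals $|a_j|^{1/d_j}$ is comparable
to the size of these radicals. The proof in \cite{PR21} quotes the theorem of
Ghisi and Gobbino on radicals \cite{GG}, Luna's slice theorem \cite{Luna}, and
a covering theorem from \cite{PR18}. None of these is assumed here.

\subsection{Elements of the proof}

In \cite{PR21} the curve is normalized by a dominant radical $a_k^{1/d_k}$,
which is a function of $t$. Derivative bounds must then be carried through
successive reductions, and the induction runs over an auxiliary statement which
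compares the radicals before and after each reduction. This takes up
\cite[Sections 5--8]{PR21}.

We normalize by a \emph{constant} on each interval and stretch the interval to
unit length. The result is again a curve whose invariants are bounded in
$C^{d-1,1}$, and nothing else about it has to be remembered. The intervals come
from repeated bisection, so they do not overlap and the estimates simply add
up. The bisection is the stopping time of Calder\'on and Zygmund \cite{CZ}; its
combination with rescaling and induction is familiar from Fefferman and Phong
\cite{FP}.

Two known facts enter, one on radicals of real functions and one on isotropy
groups. Sections~\ref{sec:radicals} and~\ref{sec:slice} give short direct
proofs of both.

\section{Function spaces}

We use the maximum norm on $\C^n$. For $f$ of class $C^{k-1,1}$ on a compact
interval put
\[
 \|f\|_k:=\max_{0\le s\le k}\|f^{(s)}\|_{L^\infty}.
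\]
The usual $C^{k-1,1}$-norm lies between $\|f\|_k$ and $2\|f\|_k$. On $[0,1]$ we
have
\begin{equation}\label{eq:interp}
 \|f\|_k\le C(k)\big(\|f\|_{L^\infty}+\|f^{(k)}\|_{L^\infty}\big).
\end{equation}
Indeed, the Taylor polynomial $P$ of order $k-1$ at $0$ satisfies
$\|f-P\|_k\le\|f^{(k)}\|_{L^\infty}$, and all norms on the polynomials of
degree less than $k$ are equivalent.

If $\psi$ is holomorphic near a compact set $K\subseteq\C^n$, and $f$ is a
curve in $K$ with $\|f\|_k\le M$, then the chain rule gives
\begin{equation}\label{eq:chain}
 \|\psi\circ f\|_k\le C,\qquad \|(\psi\circ f)'\|_{k-1}\le C\|f'\|_{k-1},
 \qquad C=C(\psi,K,k,M).
\end{equation}

Zeros are dealt with by the following standard observation.

\begin{lemma}\label{lem:zeros}
Let $f$ be a continuous map from $[0,1]$ to a finite-dimensional normed space.
If $f$ is locally absolutely continuous on $\{f\ne0\}$ and $f'$ is integrable
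there, then $f$ is absolutely continuous on $[0,1]$ and $f'=0$ a.e.\ on
$\{f=0\}$.
\end{lemma}

\begin{proof}
Let $F=|f'|$ on $\{f\ne0\}$ and $F=0$ elsewhere. It suffices to show that
$|f(t)-f(s)|\le\int_s^tF$ for $s<t$. This holds by continuity if $f$ has no
zero in $(s,t)$. Otherwise cut $[s,t]$ at the first and at the last zero of $f$
in it.
\end{proof}

\section{Radicals of real functions}\label{sec:radicals}

The next lemma is a weak form of \cite[Theorem 2.2]{GG}; for $p=1$ see also
\cite{CJS,Tarama}. As in \cite{GG}, we split the domain into intervals of
monotonicity. An induction on $k$ replaces the higher order Glaeser
inequalities used there.

\begin{lemma}\label{lem:radicals}
Let $k\ge1$ be an integer and let $\vh\in C^{k-1,1}([0,1],\R)$ with
$\|\vh\|_k\le1$. Then $f=|\vh|^{1/k}$ is absolutely continuous and
$\|f'\|_{L^p}\le C(k,p)$ for $1\le p<k'$.
\end{lemma}

\begin{proof}
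For $k=1$ the function $f$ is $1$-Lipschitz. Let $k\ge2$. By induction,
$h=|\vh'|^{1/(k-1)}$ is absolutely continuous and $\|h'\|_{L^1}\le C(k)$. Let
$J$ run through the components of $\{\vh'\ne0\}$ and put $h_J=\sup_Jh\le1$.
Unless $J=[0,1]$, the function $h$ vanishes at an endpoint of $J$. Hence
\begin{equation}\label{eq:sum}
 \sum_Jh_J\le1+\|h'\|_{L^1}\le C(k).
\end{equation}
Put $\theta=p/k'\in(0,1)$, so that $(k-1)(p-\theta)=\theta$. On $\{\vh\ne0\}$
the function $f$ is $C^1$ and $|f'|^p\le|\vh'|^p|\vh|^{-\theta}$. On $J$ the
function $\vh$ is strictly monotone, and $\vh(J)$ is an interval of length at
most $h_J^{k-1}|J|$. Substituting $y=\vh(t)$ we get
\[
 \int_J|\vh'|^p|\vh|^{-\theta}\,dt
 \le h_J^{(k-1)(p-1)}\int_{\vh(J)}|y|^{-\theta}\,dy
 \le\frac{2}{1-\theta}\,h_J^{\theta}|J|^{1-\theta}
 \le\frac{2}{1-\theta}\big(h_J+|J|\big).
\]
Sum over $J$, using \eqref{eq:sum}, and apply Lemma~\ref{lem:zeros}.
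\end{proof}

\section{Reduction to isotropy groups}\label{sec:slice}

We measure the size of $x\in V$ by
\[
 N(x):=\sum_{j=1}^n\big(|\Re\si_j(x)|^{1/d_j}+|\Im\si_j(x)|^{1/d_j}\big).
\]
This function is continuous, vanishes only at $0$, and satisfies $N(cx)=cN(x)$
for $c>0$. Thus $N(x)$ is comparable to $|x|$, and $\si$ is proper. Note that
$|\si_j|\le N^{d_j}$.

The following lemma is what we need of Luna's slice theorem \cite{Luna}. For
the bound on the degrees see also \cite{Kemper} and \cite[Section 4]{PR21}. We
prove it with the contour integral known from the Weierstrass preparation
theorem.

\begin{lemma}\label{lem:slice}
Let $v\in V$ and let $H=G_v$ be its isotropy group.
\begin{enumerate}
\item $\C[V]^H$ has a finite system $\tau$ of homogeneous generators of degrees
at most $\max_jd_j$.
\item There are an open ball $B\subseteq\C^n$ centered at $\si(v)$ and a map
$\psi$, holomorphic near $\ol B$, with the following property. If $u$ is a
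continuous curve in $\si^{-1}(B)$, defined on an interval, then
$\tau\circ(gu)=\psi\circ\si\circ u$ for some $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that each $q\in\C[V]^H$ is, near $v$, a holomorphic function of
$\si$. Choose a linear form $\lambda$ which is injective on $Gv$, and a circle
$\Gamma$ centered at $\lambda(v)$ with all other points of $\lambda(Gv)$ in its
exterior. Over the common denominator $\prod_g(z-\lambda(gx))$, the following
sum has a numerator and a denominator which are $G$-invariant in $x$. So
\[
 \sum_{g\in G}\frac{q(gx)}{z-\lambda(gx)}=\frac{P(z,\si(x))}{Q(z,\si(x))}
\]
with polynomials $P,Q$ such that $Q(z,\si(v))\ne0$ for $z\in\Gamma$. Therefore
\[
 \psi_q(y):=\frac1{2\pi i\,|H|}\int_\Gamma\frac{P(z,y)}{Q(z,y)}\,dz
\]
is holomorphic near $\si(v)$ in $\C^n$. For $x$ near $v$, the point
$\lambda(gx)$ lies inside $\Gamma$ exactly when $g\in H$, and then
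$q(gx)=q(x)$. By the residue theorem,
\begin{equation}\label{eq:residue}
 q(x)=\psi_q(\si(x))\qquad\text{for $x$ near $v$.}
\end{equation}

(1) Let $\tau$ consist of the nonzero homogeneous components of the polynomials
$x\mapsto\si_j(v+x)-\si_j(v)$. They are $H$-invariant, with degrees between $1$
and $\max_jd_j$. Let $q\in\C[V]^H$ be homogeneous. By \eqref{eq:residue} for
the $H$-invariant polynomial $q(\cdot-v)$, we can write $q(x)$, for small $x$,
as a convergent power series in $\si(v+x)-\si(v)$. Comparing the terms of
degree $\deg q$ shows that $q$ is a polynomial in $\tau$.

(2) By \eqref{eq:residue}, $\tau=\psi\circ\si$ on an open ball $W$ centered at
$v$, with $\psi$ holomorphic near $\si(v)$. Take $W$ so small that any two of
the balls $gW$ are equal or disjoint. As $\si$ is proper and
$\si^{-1}(\si(v))=Gv$, we have $\si^{-1}(B)\subseteq\bigcup_ggW$ if $B$ is
small. The image of $u$ is connected, so $gu$ stays in $W$ for some $g$. Then
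$\tau\circ(gu)=\psi\circ\si\circ(gu)=\psi\circ\si\circ u$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{A family of intervals}

\begin{lemma}\label{lem:bisect}
Let $r\colon[0,1]\to[0,1]$ be continuous, let $w\ge1$ be integrable on $[0,1]$,
and let $T\ge2$. Put $\nu(J)=\int_Jw$. There is a countable family $\cJ$ of
compact intervals in $[0,1]$ with disjoint nonempty interiors such that each
set $\{r\ge\epsilon\}$, $\epsilon>0$, is covered by finitely many of them, and
\begin{equation}\label{eq:stop}
 T\nu(J)\le\max_Jr\le2T\nu(J),\qquad J\in\cJ.
\end{equation}
In particular, $|J|\le\nu(J)\le1$.
\end{lemma}

\begin{proof}
Start with $J=[0,1]$. If $T\nu(J)\le\max_Jr$, put $J$ into $\cJ$. Otherwise cut
$J$ into two compact intervals of equal $\nu$-measure and treat each in the
same way. The interval $[0,1]$ is cut, since $r\le1\le w$. So every $J\in\cJ$
is half of an interval that was cut, which gives the upper bound in
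\eqref{eq:stop}. On an interval of the $i$-th generation that is cut we have
$r<2^{-i}T\nu([0,1])$, which gives the covering property.
\end{proof}

\subsection{The induction}

We prove the theorem in the following normalized form.

\begin{proposition}\label{prop}
Fix an integer $d\ge1$ and $1\le p<d'$. Suppose that $d_j\le d$ for all $j$. If
$u\colon[0,1]\to V$ is continuous and $a=\si\circ u$ is of class $C^{d-1,1}$
with $\|a\|_d\le M$, then $u$ is absolutely continuous and
$\|u'\|_{L^p}\le C$, where $C$ depends only on the representation, $d$, $p$,
and $M$.
\end{proposition}

\begin{proof}
We use induction on $|G|$. The letter $C$ and the word ``bounded'' refer to
constants as in the statement.

\medskip\noindent\textbf{Step 1: Removing the fixed vectors.}
Let $E=|G|^{-1}\sum_gg$ be the projection onto the fixed subspace $V^G$, and
let $V'=\ker E$. The polynomial maps $x\mapsto Ex$ and $x\mapsto\si(x-Ex)$ are
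$G$-invariant, hence polynomials in $\si$. By \eqref{eq:chain}, $\|Eu\|_d$ and
$\|\si\circ(u-Eu)\|_d$ are bounded. If $G$ is trivial, then $u=Eu$ and we are
done. In general we replace $u$ by $u-Eu$, and so assume that $u$ takes values
in $V'$. Note that $G_v\ne G$ for all $v\in V'\setminus\{0\}$.

\medskip\noindent\textbf{Step 2: Curves with $N\circ u\ge1$.}
Such a curve lies in the compact set
\[
 S=\{v\in V':N(v)\ge1,\ |\si(v)|\le M\}.
\]
Cover $\si(S)$ by finitely many of the balls $B$ which Lemma~\ref{lem:slice}
attaches to the points $v\in S$. This cover has a Lebesgue number and $a$ is
$M$-Lipschitz. So there is an integer $L$, independent of $u$, such that $a$
maps each interval $[(i-1)/L,i/L]$ into one of the balls. On this interval
$\tau\circ(gu)=\psi\circ a$ for some $g\in G$, and $\|\psi\circ a\|_d$ is
bounded by \eqref{eq:chain}. After an affine change of the parameter, the
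induction hypothesis for the proper subgroup $G_v$ applies to $gu$. Adding up
over the $L$ intervals proves the assertion for these curves, for every $M$.

\medskip\noindent\textbf{Step 3: The general case.}
Multiplying $u$ by a small constant that depends only on $M$ and $n$, we may
assume that
\begin{equation}\label{eq:normal}
 \|a\|_d\le1\qquad\text{and}\qquad r:=N\circ u\le1.
\end{equation}
Apply Lemma~\ref{lem:radicals} with $k=d_j$ to $\Re a_j$ and $\Im a_j$. It
shows that $r$ is absolutely continuous and that $w:=1+|r'|$ is bounded in
$L^p$. Let $\cJ$ be given by Lemma~\ref{lem:bisect} with $T=2$. For $J\in\cJ$
with left endpoint $t_J$ put
\begin{equation}\label{eq:uJ}
 u_J(s):=\nu(J)^{-1}u(t_J+|J|s),\qquad s\in[0,1].
\end{equation}
The oscillation of $r$ on $J$ is at most $\nu(J)$, so \eqref{eq:stop} gives
$1\le N\circ u_J\le4$. Moreover,
\begin{equation}\label{eq:top}
 \|(\si_j\circ u_J)^{(d)}\|_{L^\infty}\le|J|^d\,\nu(J)^{-d_j}\le1,
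\end{equation}
because $|J|\le\nu(J)\le1$ and $d_j\le d$. By \eqref{eq:interp},
$\|\si\circ u_J\|_d\le C(d)$. Thus Step~2 applies to all the curves $u_J$ with
the same constant. Hence $u$ is absolutely continuous on $J$ and, by H\"older's
inequality,
\[
 \int_J|u'|^p=\nu(J)^p|J|^{1-p}\int_0^1|u_J'|^p
 \le C\,|J|^{1-p}\Big(\int_Jw\Big)^p\le C\int_Jw^p.
\]
So $u$ is locally absolutely continuous on $\{r>0\}=\{u\ne0\}$, and summation
over $\cJ$ gives $\int_{\{u\ne0\}}|u'|^p\le C\int_0^1w^p\le C$.
Lemma~\ref{lem:zeros} finishes the proof.
\end{proof}

\subsection{End of the proof}\label{ssec:end}

Let $A=\max_j\|a_j\|_{C^{d-1,1}(\ol I)}^{1/d_j}$. If $A=0$, then $\ol a=0$.
Otherwise $u=\ol a/A$ satisfies $\|\si\circ u\|_d\le1$. Let $J\subseteq I$ be a
compact interval with $0<|J|\le1$. Proposition~\ref{prop} applies with $M=1$ to
$s\mapsto u(t_J+|J|s)$. It shows that $u$ is absolutely continuous on $J$ and
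that $\int_J|u'|^p\le C|J|^{1-p}$.

If $|I|\le1$, let $J$ increase to $I$. If $|I|>1$, exhaust $I$ by compact
intervals of length at least $1$, and cut each of them into at most $2|I|$
intervals with lengths in $[1/2,1]$. In both cases we obtain \eqref{eq:main}.
Since $\ol a'$ is integrable, $\ol a$ is absolutely continuous and bounded on
all of $I$. Theorem~\ref{main} is proved. \qed

\section{Proof of Theorem \ref{main2}}

Here we use a topological fact: for finite $G$, every continuous map from an
interval to $\si(V)$ has a continuous lift \cite[Theorem 5.1]{LMR}.

Write $\Omega=I_1\times\Omega_1$, fix $y\in\Omega_1$, and let
$U^y=\{t:(t,y)\in U\}$. Choose a continuous lift $u$ of $f(\cdot,y)$ on $I_1$.
By Theorem~\ref{main}, $u$ is absolutely continuous, and so is $\ol f(\cdot,y)$
on each component of $U^y$. The finitely many sets
$\{t\in U^y:\ol f(t,y)=gu(t)\}$, $g\in G$, cover $U^y$, and two absolutely
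continuous curves have the same derivative a.e.\ on the set where they
coincide. Hence $|\partial_1\ol f(\cdot,y)|=|u'|$ a.e.\ on $U^y$, and
\eqref{eq:main} yields
\[
 \int_{U^y}|\partial_1\ol f(t,y)|^p\,dt\le\int_{I_1}|u'|^p
 \le C\max_j\|f_j\|_{C^{d-1,1}(\ol\Omega)}^{p/d_j}.
\]
Integrate over $y$, and argue in the same way for the other variables.
Integration by parts along lines shows that these partial derivatives are the
distributional ones. Finally, $\ol f$ is bounded because $\si$ is proper. \qed

\section{Proof of Theorem \ref{weak}}

Let $d\ge2$. For a measurable map $F$ on an interval $J$ put
\[
 \Lambda_J(F):=\sup_{\rho>0}\rho^{d'}\big|\{t\in J:|F(t)|>\rho\}\big|.
\]
We omit $J$ when it is the whole domain. This quantity is countably subadditive
in $J$, it is at most $\int_J|F|^{d'}$, and
$\Lambda_J(F_1+F_2)\le4\Lambda_J(F_1)+4\Lambda_J(F_2)$. If $\mu>0$ and
$y(s)=\mu^{-1}u(t_J+|J|s)$ on $[0,1]$, then
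\begin{equation}\label{eq:scale}
 \Lambda_J(u')=\mu^{d'}|J|^{1-d'}\Lambda(y')
 =\big(\mu^d/|J|\big)^{1/(d-1)}\Lambda(y').
\end{equation}

\begin{proposition}\label{prop:weak}
The curves in Proposition~\ref{prop} satisfy
\begin{equation}\label{eq:refined}
 \Lambda(u')\le C\,\|a'\|_{d-1}^{1/(d-1)},
\end{equation}
where $C$ depends only on the representation, $d$, and $M$.
\end{proposition}

This implies Theorem~\ref{weak}. Indeed, for the curve
$y(s)=u(t_J+|J|s)$ in Section~\ref{ssec:end} we have
$\|(\si\circ y)'\|_{d-1}\le|J|$. So \eqref{eq:scale} and \eqref{eq:refined}
give $\Lambda_J(u')\le C$ whenever $|J|\le1$, and \eqref{eq:weak} follows by
exhaustion and subadditivity. Integrating the distribution function gives
$\int_I|F|^p\le\frac{d'}{d'-p}|I|^{1-p/d'}\Lambda_I(F)^{p/d'}$, and hence
\eqref{eq:rate}.

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
We know that $u$ is absolutely continuous, and we again use induction on $|G|$.
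Steps~1 and~2 carry over, thanks to the second inequality in \eqref{eq:chain};
in Step~1 note that
$\Lambda(Eu')\le C\|a'\|_{d-1}^{d'}\le C\|a'\|_{d-1}^{1/(d-1)}$. So we consider
only curves in $V'$, and for every $M$:
\begin{equation}\label{eq:away}
 \text{the bound \eqref{eq:refined} holds if }r:=N\circ u\ge1.
\end{equation}
Let $\vh_1,\dots,\vh_{2n}$ be the real and imaginary parts of the $a_j$, and
let $k_1,\dots,k_{2n}$ be the corresponding degrees. Thus
$r=\sum_i|\vh_i|^{1/k_i}$.

\medskip\noindent\textbf{Step A: If $|\vh_i'|\ge2$ on $[0,1]$ for some $i$ with
$k_i=d$, then $\Lambda(u')\le C$.}
Translate the parameter so that $r$ is minimal at $0$. By symmetry it suffices
to treat the part $[0,b]$ of the domain, where $0<b\le1$. Put $h_0=r(0)^d$.
Since $2t\le|\vh_i(t)-\vh_i(0)|\le2r(t)^d$, we have $r(t)\ge t^{1/d}$.

For each $h\in\{b/2,b/4,\dots\}$ with $h\ge h_0$ consider
\[
 y_h(s):=(hs)^{-1/d}u(hs),\qquad s\in[1,2].
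\]
Then $N\circ y_h\ge1$. Writing $a_j(t)=a_j(0)+a_j'(0)t+R_j(t)$, we find
\[
 \si_j(y_h(s))=a_j(0)(hs)^{-d_j/d}+a_j'(0)(hs)^{1-d_j/d}
 +(hs)^{-d_j/d}R_j(hs).
\]
We estimate the three terms in the norm $\|\cdot\|_d$ on $[1,2]$. The first is
$O((h_0/h)^{1/d})$, since $|a_j(0)|\le h_0^{d_j/d}$. The second is a bounded
constant if $d_j=d$, and is $O(h^{1/d})$ otherwise. The third is $O(h)$, since
$\|R_j(h\,\cdot)\|_d\le Ch^2$. So $\|\si\circ y_h\|_d$ is bounded, and
\eqref{eq:away} gives
\[
 \sum_h\Lambda(y_h')
 \le C\sum_h\big((h_0/h)^{1/d}+h^{1/d}\big)^{1/(d-1)}\le C,
\]
by comparison with two geometric series. On $[h,2h]$ we have
$u(t)=t^{1/d}y_h(t/h)$, whence
\[
 |u'(t)|\le Ct^{-1/d'}+2h^{-1/d'}|y_h'(t/h)|.
\]
Now $\Lambda_{(0,b]}(t^{-1/d'})\le1$ and
$\Lambda_{[h,2h]}\big(h^{-1/d'}y_h'(\cdot/h)\big)=\Lambda(y_h')$. This bounds
$\Lambda(u')$ on the union of the intervals $[h,2h]$.

If $h_0=0$, this union is $(0,b]$. Otherwise there remains an interval
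$[0,h_1]$ with $h_1\le\min\{1,2h_0\}$. The curve $y(s)=h_0^{-1/d}u(h_1s)$ on
$[0,1]$ satisfies $N\circ y\ge N(y(0))=1$. As $h_0$ is bounded, it also
satisfies $\|(\si\circ y)'\|_{d-1}\le Ch_1/h_0\le C$. By \eqref{eq:scale} and
\eqref{eq:away},
$\Lambda_{[0,h_1]}(u')=(h_0/h_1)^{1/(d-1)}\Lambda(y')\le C$.

\medskip\noindent\textbf{Step B: We always have $\Lambda(u')\le C$.}
Assume \eqref{eq:normal}. Put $f_i=|\vh_i|^{1/k_i}$ if $k_i<d$, and
$f_i=|\vh_i'|^{1/(d-1)}$ if $k_i=d$. These are radicals of order less than $d$.
So, by Lemma~\ref{lem:radicals}, $w:=1+\sum_i|f_i'|$ is bounded in $L^{d'}$.
Apply Lemma~\ref{lem:bisect} with this $w$ and $T=6n+1$, and define $u_J$ by
\eqref{eq:uJ}. Then $T\le\max N\circ u_J\le2T$, and $\|\si\circ u_J\|_d$ is
bounded by \eqref{eq:top} and \eqref{eq:interp}.

Let $\vh_{i,J}(s)=\nu(J)^{-k_i}\vh_i(t_J+|J|s)$. If $k_i<d$, then
$|\vh_{i,J}|^{1/k_i}$ has oscillation at most $1$. If $k_i=d$, the same is true
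of
\[
 |\vh_{i,J}'(s)|^{1/(d-1)}
 =\big(|J|/\nu(J)\big)^{1/(d-1)}\,\nu(J)^{-1}f_i(t_J+|J|s).
\]
If one of the latter functions is everywhere at least $2$, then Step~A applies
to $u_J$. If not, they are all at most $3$, and so every
$|\vh_{i,J}|^{1/k_i}$ has oscillation at most $3$. Then
$N\circ u_J\ge T-6n=1$ and \eqref{eq:away} applies. In both cases
$\Lambda(u_J')\le C$. Since $u'=0$ a.e.\ on $\{u=0\}$, we conclude from
\eqref{eq:scale} and H\"older's inequality that
\[
 \Lambda(u')\le C\sum_{J\in\cJ}\nu(J)^{d'}|J|^{1-d'}
 \le C\int_0^1w^{d'}\le C.
\]

\medskip\noindent\textbf{Step C: Proof of \eqref{eq:refined}.}
Assume \eqref{eq:normal} and put $\delta=\|a'\|_{d-1}^{1/d}\le1$. If
$\delta=0$, then $u$ stays in one finite orbit and is constant. Otherwise let
$\mu=\max\{\delta,\min r\}\le1$ and $y=u/\mu$. Each $|\vh_i|^{1/k_i}$ has
oscillation at most $\delta^{d/k_i}\le\delta$, so $N\circ y\le2n+1$. Also
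$\|(\si\circ y)'\|_{d-1}\le(\delta/\mu)^d\le1$. If $\mu=\delta$, apply Step~B
to $y$. If $\mu=\min r$, apply \eqref{eq:away} to $y$. Either way
$\Lambda(y')\le C(\delta/\mu)^{d'}$. Thus $\Lambda(u')\le C\delta^{d'}$, which
is \eqref{eq:refined}.
\end{proof}

\end{document}
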